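\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\a{\mathfrak{a}}
\def\c{\mathfrak{c}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\r{\mathfrak{r}}
\def\e{\operatorname{e}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\dev{\operatorname{dev}}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title{Hypercomplex structures on products with solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

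\begin{document}

\begin{abstract}
For each $n$ we construct a completely solvable solvmanifold $S_n$ such that $X\times S_n$ admits a hypercomplex structure with flat Obata connection, for every closed stably parallelizable $n$-manifold $X$. When $X$ is simply connected this hypothesis is also necessary, and for $n\geq 2$ no nilmanifold can take the place of $S_n$. It follows that every closed manifold is the base of a fibre bundle with compact hypercomplex total space, and that every finite aspherical polyhedron is a retract of a compact aspherical hypercomplex manifold. The solvmanifolds are built from the units of a cyclic quintic field.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in quaternionic geometry is to decide which closed manifolds carry a hypercomplex structure, that is, a pair of anticommuting complex structures. These structures are rigid: each of them determines a torsion-free connection, the Obata connection \cite{Ob}. In dimension $4$ the question was answered by Boyer \cite{Boy}, whose list consists of tori, $K3$ surfaces and quaternionic Hopf surfaces. In higher dimensions the examples come in special families, such as hyper-K\"ahler manifolds, compact Lie groups and homogeneous spaces \cite{SSTVP, Jo}, Stiefel manifolds \cite{BGM} and nilmanifolds \cite{DF}. Joyce's bundles over self-dual $4$-manifolds \cite{Jo}, together with a theorem of Taubes \cite{Ta}, show that the fundamental group can have any finitely presented quotient. The manifolds with flat Obata connection are the quaternionic manifolds of Sommese \cite{So} (see also \cite{GGS}). Their basic examples are tori and Hopf manifolds.

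Andrada and Barberis studied the question for almost abelian solvmanifolds. They showed in \cite{AB1} that the Obata connection of an invariant hypercomplex structure on such a manifold is flat. In \cite{AB2} they classified the corresponding Lie algebras in dimension $12$ and constructed infinitely many hypercomplex solvmanifolds from integer polynomials with positive roots, whose cohomology is studied in \cite{AC}. They also found an arithmetic obstruction \cite[Proposition 6.2]{AB2}. An almost abelian hypercomplex group which dilates a quaternionic half-space has no lattice, because the dilation factor would be the only root of odd multiplicity of an integer polynomial.

In this article we show that this obstruction can be overcome with a $2$-step nilradical, and that the resulting solvmanifolds can be used to put hypercomplex structures on manifolds of arbitrary topological complexity. Our main result (Theorem \ref{thm:main}) is that \emph{for each $n$ there is a solvmanifold $S_n$ such that $X\times S_n$ admits a hypercomplex structure with flat Obata connection for every closed stably parallelizable $n$-manifold $X$.} It applies, for instance, to all orientable surfaces and $3$-manifolds and to all homotopy spheres. The statement is sharp in two respects. A closed simply connected manifold is a factor of an Obata-flat manifold only if it is stably parallelizable (Corollary \ref{cor:iff}), and for $n\geq2$ the factor $S_n$ cannot be a torus or a nilmanifold (Corollary \ref{cor:nil}).

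In \S\ref{sec:top} we deduce that every closed manifold, with no condition on its tangent bundle, is the base of a fibre bundle with a section whose total space is compact and hypercomplex. Every finite polyhedron is a retract of a compact hypercomplex manifold, which can be taken aspherical if the polyhedron is aspherical. In particular, there are compact aspherical hypercomplex manifolds whose fundamental groups are not residually finite, or have unsolvable word problem.

The proof has a real part and a quaternionic part. In \S\ref{sec:real} we make any closed hypersurface of Euclidean space transverse to the orbits of a diagonal linear action. Transversals to linear actions underlie the complex manifolds of Meersseman \cite{Me}, which have complicated topology by \cite{BM}. Closely related real objects are the affine manifolds with diagonal holonomy of Benoist \cite{Be} and the totally hyperbolic actions of Zung and Minh \cite{ZM}. In \S\ref{sec:modules} and \S\ref{sec:lattices} we add imaginary quaternionic directions and compactify them by means of algebraic units. The use of units goes back to Inoue \cite{In} and to Oeljeklaus and Toma \cite{OT}, and our translations depending on a half-space variable are modelled on Inoue's surfaces $S^+$. The difficulty specific to the quaternions is that the Galois conjugates of the new directions have multiplicity $3$, so they are not quaternionic modules. It is resolved by Lemma \ref{lem:key} and Proposition \ref{prop:mod4}. Complex structures on some particular products, such as $\T^2\times S^4$, have recently been obtained by other methods \cite{GTY1, GTY2}.

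\section{Preliminaries}\label{sec:prelim}

\subsection{Flat hypercomplex manifolds}
Manifolds are smooth, \emph{closed} means compact without boundary, and $\T^n$ denotes the $n$-dimensional torus. A manifold is \emph{stably parallelizable} if the sum of its tangent bundle and some trivial bundle is trivial.

A hypercomplex structure is a triple of integrable complex structures with $J_1J_2=-J_2J_1=J_3$. Its Obata connection is the only torsion-free connection for which the three are parallel. We call the structure \emph{flat} when this connection is flat.

Quaternionic vector spaces will be finite dimensional right vector spaces. Such a space $V$ has the flat hypercomplex structure $J_1v=-vi$, $J_2v=-vj$, $J_3v=-vk$. A map between quaternionic vector spaces is \emph{quaternionic affine} if it is the sum of an $\H$-linear map and a constant. A flat hypercomplex structure on a manifold is the same as an atlas with values in $V$ whose transition maps are quaternionic affine (see \cite{So, GGS}).

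\subsection{Solvmanifolds and transversals}
A \emph{solvmanifold} is a quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice, that is, by a discrete cocompact subgroup. It is \emph{completely solvable} if all the adjoint operators of the Lie algebra of $G$ have real eigenvalues, and it is a \emph{nilmanifold} if $G$ is nilpotent. Solvmanifolds are aspherical and have polycyclic fundamental group.

Let a Lie group $G$ act on a vector space $V$. A smooth map $s:Y\to V$ will be called a \emph{$G$-transversal} if
\[ D:Y\times G\to V,\qquad D(y,g)=g\cdot s(y), \]
is a local diffeomorphism. By equivariance, it suffices to check this along $Y\times\{1\}$. We do not require $s$ to be injective.

\begin{lemma}\label{lem:dev}
Let $G$ act on a quaternionic vector space $V$ by quaternionic affine maps, and let $\Gamma$ be a lattice in $G$. If there is a $G$-transversal $Y\to V$, then $Y\times(\Gamma\backslash G)$ admits a flat hypercomplex structure.
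\end{lemma}

\begin{proof}
Pull back the structure of $V$ by $D$. Since $D(y,\gamma g)=\gamma\cdot D(y,g)$, the result is invariant under left translations by $\Gamma$.
\end{proof}

\subsection{Units of a quintic field}\label{subsec:units}
Let $K=\Q(\cos\frac{2\pi}{11})\subset\R$. This is a totally real Galois extension of $\Q$ of degree $5$. Let $\sigma$ be a generator of its Galois group, $\cO$ its ring of integers and $U$ its group of totally positive units. The minimal polynomials of the elements of $U\setminus\{1\}$ belong to the family $\Delta_5$ of \cite[\S7]{AB2}.

For an integer $k\geq1$ consider the vector group
\[ T=\Big\{(t_{a,j})\in\R^{(\Z/5)\times\{1,\dots,k\}} \;:\; \sum_{a}t_{a,j}=0 \text{ for all } j\Big\}. \]
By Dirichlet's unit theorem, $\ell(u)=(\log\sigma^a(u_j))_{a,j}$ embeds $U^k$ as a lattice in $T$. Let $\Xi\subset T^*$ be the group generated by the coordinates $t_{a,j}$. We call its elements \emph{weights}, and we let $\sigma$ act on $\Xi$ by $\sigma t_{a,j}=t_{a+1,j}$. For $w\in\Xi$ and $u\in U^k$, the number $u^w:=\e^{w(\ell(u))}$ is a product of powers of the $\sigma^a(u_j)$. Hence
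\begin{equation}\label{eq:galois}
u^w\in U \qquad\text{and}\qquad u^{\sigma w}=\sigma(u^w).
\end{equation}

We single out the following $3k$ weights:
\[ \Psi=\{\,t_{a,j}-t_{4,j}\;:\; a=1,2,3,\;\; 1\leq j\leq k\,\}. \]
Together with $t_{0,1},\dots,t_{0,k}$ they form a basis of $T^*$. If $\Z\Psi$ denotes the subgroup of $\Xi$ that they generate, then
\begin{equation}\label{eq:cong}
t_{1,j}\equiv t_{2,j}\equiv t_{3,j}\equiv t_{4,j}\pmod{\Z\Psi}.
\end{equation}

For a real vector space $E$ and $w\in\Xi$, we write $E(w)$ for the space $E$ on which $t\in T$ acts as the scalar $\e^{w(t)}$. By a \emph{$T$-module} we mean a finite direct sum of these. If $\Lambda$ is a $T$-module, $\sigma^a\Lambda$ is obtained from it by replacing each weight $w$ by $\sigma^aw$.

\section{Transversals to diagonal actions}\label{sec:real}

In this section we show that every closed hypersurface of $\R^d$ is a transversal to a diagonal action which depends only on $d$. The main step concerns the vector field
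\[ \xi=\sum_{i=1}^d\sin(\pi x_i)\,\partial_i \]
on $\R^d$. We use the norm $|x|=\max_i|x_i|$, and $e_1,\dots,e_d$ is the standard basis.

\begin{proposition}\label{prop:hyp}
Every closed embedded hypersurface $Y\subset\R^d$ is diffeomorphic to a closed embedded hypersurface which is everywhere transverse to $\xi$.
\end{proposition}

\begin{proof}
Since $\R^d$ is simply connected, there is a smooth function $f$ such that $Y=f^{-1}(0)$ and $B=f^{-1}([-1,1])$ is compact and contains no critical point of $f$. Choose $\kappa>0$ with $\max_j|\partial_jf|>\kappa$ on $B$, and a smooth odd function $h$ which vanishes on $[0,\kappa]$ and is positive on $(\kappa,\infty)$. The vector field $v=\sum_j v_j\partial_j$, where $v_j=h(\partial_jf)$, satisfies $v(f)>0$ on $B$. By compactness there is $\eta>0$ such that:
\begin{enumerate}
\item[(a)] if $x\in B$ and $v_j(x)\neq0$, then $v_j(x)\,\partial_jf(x')>0$ whenever $|x'-x|\leq\eta$;
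\item[(b)] if $|f(x)|\geq1$, then $f(x')\neq0$ whenever $|x'-x|\leq\eta$.
\end{enumerate}
After applying a homothety to $Y$, $f$ and $v$, we may assume that $\eta=2$.

For $p\in\Z^d$ let $C(p)=\{u\in(2\Z)^d:|u-p|\leq1\}$. Set $a(p)=1$ if $f$ is positive at some point of $C(p)$, and $a(p)=-1$ otherwise. Choose a smooth function $\theta$ supported in $[-1,1]$ such that $\theta'>0$ on $(-1,0)$ and $\theta(t)+\theta(t-1)=1$ for $t\in[0,1]$. Define
\[ g(x)=\sum_{p\in\Z^d}a(p)\prod_{i=1}^d\theta(x_i-p_i). \]
Thus $g(x)$ is a convex combination of the numbers $a(p)$ with $|p-x|<1$. If $\nu\in\Z$ and $\nu\leq x_j\leq \nu+1$, then
\begin{equation}\label{eq:dg}
\partial_jg(x)=\theta'(x_j-\nu-1)\sum_{p\,:\,p_j=\nu}\big(a(p+e_j)-a(p)\big)\prod_{i\neq j}\theta(x_i-p_i).
\end{equation}

\textsl{Step (1): $\xi(g)>0$ on $g^{-1}(0)$.} If $p_j=\nu$ is even, then $C(p)\subset C(p+e_j)$, so $a(p+e_j)\geq a(p)$. Also $\sin(\pi x_j)>0$ for $\nu<x_j<\nu+1$. If $\nu$ is odd, the inclusion and both inequalities are reversed. By \eqref{eq:dg}, $\sin(\pi x_j)\partial_jg(x)\geq0$ for all $x$ and $j$.

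Suppose that $\xi(g)(x)=0$. The points $p\in\Z^d$ with $|p-x|<1$ are the vertices of a unit cube, whose edges are parallel to the $e_j$ with $x_j\notin\Z$. For these $j$ we have $\partial_jg(x)=0$. The terms in \eqref{eq:dg} all have the same sign, so each of them vanishes. Hence $a$ takes equal values at the two ends of every edge of the cube, and $g(x)=\pm1$.

\textsl{Step (2): $v(g)\geq0$ on $B$.} Let $x\in B$ with $v_j(x)>0$, and let $p$ contribute to \eqref{eq:dg}. Then $C(p)$ and $C(p+e_j)$ lie in the cube $|x'-x|\leq2$, on which $f$ increases with the $j$-th coordinate by (a). For each $u\in C(p)$, either $u$ or $u+2e_j$ belongs to $C(p+e_j)$. Therefore $a(p+e_j)\geq a(p)$, and $\partial_jg(x)\geq0$. If $v_j(x)<0$, we use instead that $u$ or $u-2e_j$ belongs to $C(p)$ for each $u\in C(p+e_j)$, and we obtain $\partial_jg(x)\leq0$.

\textsl{Step (3): conclusion.} By (b), $g(x)$ is the sign of $f(x)$ whenever $|f(x)|\geq1$. For $\delta>0$, the zero set $Y_\delta$ of $g_\delta=g+\delta f$ is therefore contained in the interior of $B$. The flow of $v/v(f)$ identifies $B$ with $Y\times[-1,1]$. By Step (2), $g_\delta$ has positive derivative along each segment $\{y\}\times[-1,1]$, and it has opposite signs at the two ends. So $Y_\delta$ is the graph of a smooth function on $Y$.

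By Step (1) and compactness, there is $\gamma>0$ such that $\xi(g)\geq\gamma$ at the points of $B$ where $|g|\leq\gamma$. On $Y_\delta$ we have $|g|\leq\delta$. Hence $\xi(g_\delta)\geq\gamma-\delta\max_B|\xi(f)|>0$ on $Y_\delta$ when $\delta$ is small.
\end{proof}

Let $\tau=(\tau_0,\dots,\tau_d)\in\R^{d+1}$ act on $\R^{2d}$, with coordinates $(y_i,z_i)_{1\leq i\leq d}$, by
\begin{equation}\label{eq:diag}
(y_i,z_i)\mapsto(\e^{\tau_i}y_i,\;\e^{\tau_i+\tau_0}z_i).
\end{equation}

\begin{corollary}\label{cor:real}
Every closed embedded hypersurface $Y\subset\R^d$ admits a map $s:Y\to\R^{2d}$ which is a transversal to the action \eqref{eq:diag}.
\end{corollary}

\begin{proof}
We may assume that $Y$ is transverse to $\xi$. The formulas
\[ y_i=\e^{\rho_i}\cos(\pi x_i/2),\qquad z_i=\e^{\rho_i}\sin(\pi x_i/2) \]
define a local diffeomorphism $\R^d\times\R^d\to\R^{2d}$. Let $s$ be its restriction to $Y\times\{0\}$. In the coordinates $(x,\rho)$, the action is generated by the fields $\partial/\partial\rho_i$ together with
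\[ \sum_i z_i\frac{\partial}{\partial z_i}=\frac1\pi\,\xi+\sum_i\sin^2(\pi x_i/2)\,\frac{\partial}{\partial\rho_i}. \]
Along $Y\times\{0\}$ these $d+1$ fields form a basis of a complement of $TY$.
\end{proof}

\section{Admissible modules over quaternionic tubes}\label{sec:modules}

In this section and in the next one we fix an integer $m\times k$ matrix $(n_{ij})$. It defines a diagonal action of $\R^k$ on $\R^m$:
\begin{equation}\label{eq:general}
\tau\cdot x=\big(\e^{\sum_j n_{ij}\tau_j}x_i\big)_{1\leq i\leq m}.
\end{equation}
We will turn transversals to \eqref{eq:general} into transversals to a quaternionic affine action of a group which has a lattice.

With the notation of \S\ref{subsec:units}, set $\chi_i=\sum_jn_{ij}t_{0,j}\in\Xi$, and let
\[ V_0=\bigoplus_{i=1}^m\H(\chi_i)\oplus\bigoplus_{\psi\in\Psi}\H(\psi),\qquad
\r=\bigoplus_{i=1}^m\im\H(\chi_i)\oplus\bigoplus_{\psi\in\Psi}\im\H(\psi)\subset V_0 . \]
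The components of $q\in V_0$ are denoted by $q_i$ and $q_\psi$. The group $G_0=T\ltimes\r$ acts on $V_0$ by quaternionic affine maps, with $\r$ acting by translations. It preserves the open set
\[ \Omega=\{q\in V_0:\re q_\psi>0\text{ for all }\psi\in\Psi\}. \]

\begin{lemma}\label{lem:tube}
If $s:Y\to\R^m$ is a transversal to \eqref{eq:general}, then $s_0=(s,1,\dots,1):Y\to\Omega$ is a $G_0$-transversal.
\end{lemma}

\begin{proof}
The translations in $\r$ account for the imaginary parts. It remains to see that
\[ Y\times T\to\R^m\times\R^{\Psi},\qquad (y,t)\mapsto\big((\e^{\chi_i(t)}s_i(y))_i,\;(\e^{\psi(t)})_\psi\big), \]
is a local diffeomorphism. The linear map $t\mapsto(\psi(t))_\psi$ is onto. The functions $t_{0,j}$ identify its kernel with $\R^k$, and this kernel acts on $\R^m$ by \eqref{eq:general}. The lemma follows.
\end{proof}

We will enlarge $G_0$ by abelian normal subgroups, using the following notion. Let a Lie group $G$ act on a quaternionic vector space $V$ by quaternionic affine maps, preserving an open set $\Omega$. A \emph{quaternionic $G$-module} is a quaternionic vector space with an $\H$-linear action of $G$. A real $G$-module $\Lambda$ is \emph{admissible} (over $\Omega$) if there are a quaternionic $G$-module $F$ and quaternionic affine maps $\varphi_v:V\to F$, depending $\R$-linearly on $v\in\Lambda$, such that:
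\begin{enumerate}
\item[(i)] $\varphi_{gv}(gq)=g\,\varphi_v(q)$ for all $g\in G$, $v\in\Lambda$ and $q\in V$;
\item[(ii)] for each $q\in\Omega$, the map $\Lambda\to F$, $v\mapsto\varphi_v(q)$, is bijective.
\end{enumerate}
Direct sums of admissible modules are admissible. A quaternionic module is admissible over all of $V$, with $F=\Lambda$ and $\varphi_v(q)=v$.

\begin{lemma}\label{lem:ext}
Let $\Lambda$ be admissible over $\Omega$. Then $G\ltimes\Lambda$ acts on $V\oplus F$ by quaternionic affine maps, and $(s,0)$ is a $(G\ltimes\Lambda)$-transversal for every $G$-transversal $s:Y\to\Omega$.
\end{lemma}

\begin{proof}
Set $g\cdot(q,z)=(gq,gz)$ and $v\cdot(q,z)=(q,z+\varphi_v(q))$. By (i), $g\circ v\circ g^{-1}$ acts as the element $gv\in\Lambda$, so this is an action of the semidirect product. We have
\[ v\cdot g\cdot(s(y),0)=\big(g\cdot s(y),\,\varphi_v(g\cdot s(y))\big), \]
which is a local diffeomorphism in $(y,g,v)$ by (ii).
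\end{proof}

We return to $G_0$ and $\Omega\subset V_0$. Every $T$-module will be regarded as a $G_0$-module on which $\r$ acts trivially. For $\psi\in\Psi$ and $w\in\Xi$, let $P(\psi,w)$ be the quaternionic $G_0$-module which equals $\H(w)\oplus\H(w+\psi)$ as a $T$-module, and on which $b\in\r$ acts by
\[ (z_1,z_2)\mapsto(z_1,\;z_2+b_\psi z_1). \]
A finite direct sum of modules of the form $\H(w)$ or $P(\psi,w)$ will be called a \emph{padding}. The next lemma is the key to the construction.

\begin{lemma}\label{lem:key}
For all $\psi\in\Psi$ and $w\in\Xi$, the $G_0$-module
\[ \Lambda=\R(w)\oplus\im\H(w+\psi)\oplus P(\psi,w) \]
is admissible.
\end{lemma}

\begin{proof}
Let $F=P(\psi,w)\oplus\H(w+\psi)$. For $v=(\alpha,\beta,z_1,z_2)\in\Lambda$, with $\alpha\in\R$ and $\beta\in\im\H$, define
\[ \varphi_v(q)=\big(\alpha+z_1,\;\; q_\psi\alpha+z_2,\;\; \bar z_1q_\psi+\bar z_2+\beta\big). \]
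This is $\R$-linear in $v$. It is quaternionic affine in $q$ because $\alpha$ is real.

Condition (i) holds for $g\in T$, since the three components have weights $w$, $w+\psi$ and $w+\psi$. An element $b\in\r$ replaces $q_\psi$ by $q_\psi+b_\psi$ and $z_2$ by $z_2+b_\psi z_1$. This leaves the first component unchanged and adds $b_\psi(\alpha+z_1)$ to the second. It adds $\bar z_1b_\psi+\overline{b_\psi z_1}$ to the third, and this is zero because $b_\psi$ is imaginary. This is exactly the action of $b$ on $F$, so (i) holds.

Suppose that $q\in\Omega$ and $\varphi_v(q)=0$. The first two components give $z_1=-\alpha$ and $z_2=-\alpha q_\psi$. The third one becomes $\beta-2\alpha\re q_\psi=0$. Since $\beta$ is imaginary and $\re q_\psi>0$, we get $\alpha=\beta=0$, hence $v=0$. Both $\Lambda$ and $F$ have real dimension $12$, and (ii) follows.
\end{proof}

\begin{proposition}\label{prop:mod4}
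Let $\Lambda$ be a $T$-module. Assume that, for each coset of $\Z\Psi$ in $\Xi$, the sum of the weight spaces of $\Lambda$ with weights in that coset has dimension divisible by $4$. Then there is a padding $\p$ such that $\Lambda\oplus\p$ is admissible.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the class of $T$-modules which become admissible after adding some padding. It contains the zero module and is closed under direct sums. The module $\R^4(w)\cong\H(w)$ is both admissible and a padding. Therefore a $T$-module $\Lambda'$ belongs to $\mathcal S$ if and only if $\Lambda'\oplus\R^4(w)$ does. So membership in $\mathcal S$ depends only on the multiplicities of the weights modulo $4$, that is, on the class of the module in the group ring $(\Z/4)[\Xi]$.

The classes of the members of $\mathcal S$ form an additive submonoid of a group of exponent $4$, hence a subgroup. By Lemma \ref{lem:key}, this subgroup contains
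\[ [w]+3[w+\psi]=[w]-[w+\psi] \qquad\text{for all } w\in\Xi,\ \psi\in\Psi. \]
These elements generate the kernel of $(\Z/4)[\Xi]\to(\Z/4)[\Xi/\Z\Psi]$. By hypothesis, the class of $\Lambda$ lies in this kernel.
\end{proof}

\section{Lattices and construction of the hypercomplex structures}\label{sec:lattices}

We now embed $G_0$ in a group with a lattice by adding Galois conjugates. Let $\n=\bigoplus_{w\in\Xi}\n_w$ be a $\Xi$-graded real Lie algebra, with $[\n,[\n,\n]]=0$, which has a homogeneous basis with integer structure constants. Let $N$ be its simply connected Lie group. For $a=0,\dots,4$, let $N_a$ be a copy of $N$ on which $t\in T$ acts by the automorphism that multiplies $\n_w$ by $\e^{(\sigma^aw)(t)}$.

\begin{lemma}\label{lem:lattice}
The group $G=T\ltimes(N_0\times\dots\times N_4)$ is completely solvable and has a lattice.
\end{lemma}

\begin{proof}
The adjoint operators are triangular in a real basis adapted to the weights and to the central series, so $G$ is completely solvable.

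Identify $N$ with $\n$, with the product $x+y+\frac12[x,y]$. After doubling the basis vectors, the structure constants are even. The $\cO$-span $N(\cO)$ of the basis is then a subgroup of $N$. Applying $\sigma^a$ to the coordinates, we obtain an injective homomorphism
\[ N(\cO)\to N_0\times\dots\times N_4,\qquad x\mapsto(x,\sigma x,\dots,\sigma^4x). \]
Its image is a lattice of the underlying vector space, because $\cO$ embeds as a lattice in $\R^5$. It is therefore a lattice of the nilpotent group. By \eqref{eq:galois}, for $u\in U^k$ the element $\ell(u)$ preserves this image: it multiplies each coordinate of $x$ of weight $w$ by the unit $u^w$. Hence $\ell(U^k)\ltimes N(\cO)$ is a lattice in $G$.
\end{proof}

\begin{theorem}\label{thm:machine}
For each integer matrix $(n_{ij})$ there is a completely solvable solvmanifold $S$ with the following property. If $Y$ is a closed manifold with a transversal $Y\to\R^m$ to the action \eqref{eq:general}, then $Y\times S$ admits a flat hypercomplex structure.
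\end{theorem}

\begin{proof}
Consider the $T$-modules
\[ \c=\R^k(0)\oplus\bigoplus_{\psi\in\Psi}\R(\psi),\qquad \a=\r\oplus\c,\qquad \Lambda=\c\oplus\bigoplus_{a=1}^4\sigma^a\a . \]
Thus $\Lambda$ is the complement of $\r$ in the sum of the five conjugates of $\a$. It is the direct sum of the following submodules.
\begin{itemize}
\item For each $i$, the module $\bigoplus_{a=1}^4\im\H(\sigma^a\chi_i)$. It has dimension $12$, and its weights are congruent modulo $\Z\Psi$ by \eqref{eq:cong}.
\item For each $\psi\in\Psi$ and $1\leq a\leq4$, the module $\im\H(\sigma^a\psi)\oplus\R(\sigma^a\psi)$. It has dimension $4$ and a single weight.
\item The sum of $\c$ and four copies of $\R^k(0)$. It has dimension $8k$, and its weights lie in $\Z\Psi$.
\end{itemize}
By Proposition \ref{prop:mod4}, there is a padding $\p$ such that $\Lambda\oplus\p$ is an admissible $G_0$-module.

Let $N=\a\ltimes\p$, where $\r$ acts on $\p$ as it does in $G_0$ and $\c$ acts trivially. The non-zero brackets of its Lie algebra come from
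\[ [b,(z_1,z_2)]=(0,b_\psi z_1),\qquad b\in\r,\quad (z_1,z_2)\in P(\psi,w). \]
This Lie algebra is $\Xi$-graded and at most $2$-step nilpotent. Its structure constants are integers in the basis given by the standard bases of the summands. By Lemma \ref{lem:lattice}, the group $G=T\ltimes(N_0\times\dots\times N_4)$ has a lattice $\Gamma$. We set $S=\Gamma\backslash G$, which does not depend on $Y$.

Write $N_a=\a_a\ltimes\p_a$, so that $\a_a=\sigma^a\a$ as a $T$-module. Then
\[ G=G_1\ltimes(\p_1\oplus\dots\oplus\p_4),\qquad
G_1=T\ltimes(N_0\times\a_1\times\dots\times\a_4)=G_0\ltimes(\Lambda\oplus\p). \]
By Lemma \ref{lem:tube}, $Y$ has a $G_0$-transversal with values in $\Omega$. Since $\Lambda\oplus\p$ is admissible, Lemma \ref{lem:ext} gives a quaternionic affine action of $G_1$ and a $G_1$-transversal defined on $Y$.

The group $G_1$ acts on each copy of $\H$ in $\p_1\oplus\dots\oplus\p_4$ through real scalars and left multiplications by quaternions. So $\p_1\oplus\dots\oplus\p_4$ is a quaternionic $G_1$-module. A second application of Lemma \ref{lem:ext} gives a quaternionic affine action of $G$ and a $G$-transversal defined on $Y$. We conclude by Lemma \ref{lem:dev}.
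\end{proof}

\begin{remark}
Take $m=k=n_{11}=1$, let $Y$ be a point and let $s=1$. Then $S$ itself has an invariant flat hypercomplex structure, and $G$ maps hyperholomorphically onto the group $\R\ltimes\im\H$ of dilations and translations of a quaternionic half-space. By \cite[Proposition 6.2]{AB2}, the corresponding almost abelian groups, those with $\mu\neq0$ in the notation of that paper, have no lattices.
\end{remark}

Combining Corollary \ref{cor:real} and Theorem \ref{thm:machine}, we obtain the following.

\begin{theorem}\label{thm:hyp}
For each $d\geq2$ there is a completely solvable solvmanifold $S(d)$ such that $Y\times S(d)$ admits a flat hypercomplex structure for every closed embedded hypersurface $Y\subset\R^d$.
\end{theorem}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For each $n\geq1$ there is a completely solvable solvmanifold $S_n$ such that $X\times S_n$ admits a flat hypercomplex structure for every closed stably parallelizable manifold $X$ of dimension $n$.
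\end{theorem}

\begin{proof}
Embed $X$ in $\R^{2n+1}$. The normal bundle is stably trivial and has rank $n+1>\dim X$, so it is trivial. Thus $X\times\R^{n+1}$ is diffeomorphic to an open subset of $\R^{2n+1}$. The torus $\T^n$ embeds in $\R^{n+1}$, so $X\times\T^n$ is a closed embedded hypersurface of $\R^{2n+1}$. By Theorem \ref{thm:hyp}, we may take $S_n=\T^n\times S(2n+1)$.
\end{proof}

\begin{example}
The theorem applies to every closed orientable manifold of dimension at most $3$, to every product of spheres, and to every homotopy sphere \cite{KM}. By a theorem of Sullivan \cite{Su}, it also applies to a suitable finite cover of any closed real hyperbolic manifold.
\end{example}

\section{Topology of compact hypercomplex manifolds}\label{sec:top}

We first observe that, for simply connected manifolds, Theorem \ref{thm:main} has a converse.

\begin{corollary}\label{cor:iff}
For a closed simply connected manifold $X$ of dimension $n\geq 2$, the following conditions are equivalent:
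\begin{enumerate}
\item[(i)] $X$ is stably parallelizable;
\item[(ii)] $X\times S_n$ admits a flat hypercomplex structure;
\item[(iii)] $X\times Z$ admits a flat hypercomplex structure for some non-empty manifold $Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
It only remains to show that (iii) implies (i). The restriction of $T(X\times Z)$ to $X\times\{z\}$ is the sum of $TX$ and a trivial bundle. It has a flat connection and $X$ is simply connected, so it is trivial.
\end{proof}

The next result requires no hypothesis on the tangent bundle.

\begin{corollary}\label{cor:universal}
\begin{enumerate}\item[]
\item[(i)] Every closed manifold $X$ is the base of a smooth fibre bundle, with a section, whose total space is a compact flat hypercomplex manifold. The fibre is the product of a sphere and a solvmanifold.
\item[(ii)] Every finite polyhedron is a retract of a compact flat hypercomplex manifold.
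\item[(iii)] There is a polycyclic group $\Gamma$ such that, for every finitely presented group $\pi$, the product $\pi\times\Gamma$ is the fundamental group of a compact flat hypercomplex manifold, whose dimension does not depend on $\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we apply Theorem \ref{thm:hyp} to a suitable hypersurface $Y$.

For (i), embed $X$ in $\R^{d-1}\subset\R^d$, and let $Y$ be the boundary of a tubular neighbourhood of $X$ in $\R^d$. It is a sphere bundle over $X$, and the last coordinate direction gives a section.

For (ii), embed the polyhedron $L$ in $\R^{d-1}$, and let $Q$ be a compact smooth regular neighbourhood of it. Let $Y\subset\R^d$ be the double of $Q$. Then $Y$ retracts onto $Q$, and $Q$ retracts onto $L$.

For (iii), embed in $\R^5$ a finite $2$-dimensional polyhedron $L$ with fundamental group $\pi$. Let $Y$ be the boundary of a smooth regular neighbourhood $Q$ of $L$. Since $L$ has codimension $3$, we have $\pi_1(Y)\cong\pi_1(Q\setminus L)\cong\pi$. Take $\Gamma=\pi_1(S(5))$.
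\end{proof}

Since $S_n$ is aspherical, Theorem \ref{thm:main} can be combined with the reflection group trick of Davis \cite{Da1}, \cite[\S11.1]{Da2}, which we recall. Let $Q$ be a compact aspherical smooth manifold with boundary, and choose a smooth flag triangulation of $\partial Q$. The dual cells $Q_1,\dots,Q_r$ of its vertices are the facets of a structure of manifold with corners on $Q$. Glue copies of $Q$, indexed by $(\Z/2)^r$, by identifying $(x,\epsilon)$ with $(x,\epsilon+e_i)$ for $x\in Q_i$. The result is a closed aspherical smooth manifold which retracts onto $Q$.

\begin{theorem}\label{thm:aspherical}
Every finite aspherical polyhedron is a retract of a compact aspherical flat hypercomplex manifold.
\end{theorem}

\begin{proof}
Let $Q$ be a compact smooth regular neighbourhood of the polyhedron in some Euclidean space, and let $X$ be the closed aspherical manifold just described. By Theorem \ref{thm:main}, it suffices to show that $X$ is stably parallelizable.

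Enlarge the manifold with corners $Q$ by a collar to an open manifold $Q^+$, which is parallelizable. Choose smooth functions $f_1,\dots,f_r$ on $Q^+$ such that $Q=\{f_1\geq0,\dots,f_r\geq0\}$ and $Q_i=Q\cap f_i^{-1}(0)$, and such that the functions vanishing at any given point of $Q$ have independent differentials there. Then
\[ X\cong\{(x,z)\in Q^+\times\R^r \;:\; z_i^2=f_i(x),\ 1\leq i\leq r\}. \]
This is a regular level set in a parallelizable manifold, so it is stably parallelizable.
\end{proof}

There are finite aspherical polyhedra whose fundamental groups are not residually finite, and others whose fundamental groups have unsolvable word problem (see \cite[\S11.2]{Da2}). Both properties pass to a finitely presented group containing the given one. Hence both occur for compact aspherical hypercomplex manifolds.

\begin{remark}
If $X\times Z$ has any hypercomplex structure, flat or not, then the stable tangent bundle of $X$ has a quaternionic structure. We do not know whether this weaker condition is sufficient for the existence of such a closed manifold $Z$. Our structures are flat, so they cannot reach a factor $X$ with non-zero real Pontryagin classes.
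\end{remark}

\section{Products with nilmanifolds}\label{sec:nil}

In this last section we show that the solvmanifolds in Theorem \ref{thm:main} cannot be chosen nilpotent. We will use two results of Fried, Goldman and Hirsch \cite{FGH}.
\begin{enumerate}
\item[(F1)] Let a nilpotent group act affinely on a real vector space $V$. There is a unique decomposition $V=V'\oplus V''$, invariant under the linear part of the action, such that this linear part is unipotent on $V'$ and fixes no non-zero vector of $V''$. After a change of origin, the action is the product of an affine action on $V'$ and the linear action on $V''$.
\item[(F2)] A closed connected affine manifold with unipotent linear holonomy is complete, that is, its developing map is a diffeomorphism.
\end{enumerate}

\begin{proposition}\label{prop:nil}
Let $M$ be a closed connected flat hypercomplex manifold with nilpotent fundamental group. Then its universal cover $\widetilde M$ is either diffeomorphic to a vector space or admits a free smooth action of $\operatorname{Sp}(1)$.
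\end{proposition}

\begin{proof}
Let $\dev:\widetilde M\to V=\H^n$ be the developing map, and apply (F1) to the holonomy group. Right multiplication by $q\in\H^*$ commutes with the linear holonomy. By uniqueness, it preserves $V'$ and $V''$. The action
\[ (x',x'')\cdot q=(x',x''q) \]
of $\H^*$ on $V$ then commutes with the affine holonomy. Its generating vector fields descend to the compact manifold $M$, so they are complete on $\widetilde M$. Since $\H^*$ is simply connected, we obtain an action of $\H^*$ on $\widetilde M$ for which $\dev$ is equivariant. If the image of $\dev$ does not meet $V'$, this action is free, because it is free on $V\setminus V'$.

Otherwise, let $Z$ be a connected component of $\dev^{-1}(V')$. It covers a closed affine submanifold of $M$ with unipotent linear holonomy. By (F2), $\dev$ maps $Z$ diffeomorphically onto $V'$. The inverse of this map extends to a section $\lambda$ of $\dev$ over a neighbourhood $W$ of $V'$, and we may assume that $W\cdot r\subset W$ for $0<r\leq1$. By uniqueness of path lifting, $\lambda(x\cdot r)=\lambda(x)\cdot r$ for $x\in W$ and $0<r\leq1$. The formula $\lambda(x)=\lambda(x\cdot r)\cdot r^{-1}$, with $r>0$ small, therefore extends $\lambda$ to a section over all of $V$. The image of a section of a local diffeomorphism is open and closed. Hence $\dev$ is a diffeomorphism.
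\end{proof}

\begin{corollary}\label{cor:nil}
Let $n\geq2$. The product of the sphere $S^n$ with some nilmanifold admits a flat hypercomplex structure if and only if $n\equiv3\pmod4$. In particular, no nilmanifold has the property of $S_n$ in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
If $n=4r+3$, then $S^n\times S^1$ is the Hopf manifold $(\H^{r+1}\setminus\{0\})/\langle2\rangle$.

Conversely, let $M$ be the product of $S^n$ with a nilmanifold, and assume that it has a flat hypercomplex structure. Then $\widetilde M$ is homotopy equivalent to $S^n$. By Proposition \ref{prop:nil}, it is a principal $\operatorname{Sp}(1)$-bundle over a manifold $B$. Let $\varepsilon\in H^4(B;\Q)$ be the Euler class, and let $r\geq0$ be the largest integer with $\varepsilon^r\neq0$. The Gysin sequence
\[ H^{4r+3}(\widetilde M;\Q)\longrightarrow H^{4r}(B;\Q)\xrightarrow{\ \varepsilon\ }H^{4r+4}(B;\Q) \]
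shows that $H^{4r+3}(\widetilde M;\Q)\neq0$. Therefore $n=4r+3$.

The last assertion follows by taking $X=S^2\times\T^{n-2}$.
\end{proof}

\end{document}
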